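\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\boldsymbol{e}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ein}{e_{\mathrm{in}}}
\newcommand{\efin}{e_{\mathrm{fin}}}

\title{Undecidability of thermodynamic stability\\ for pair potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stability condition $U\geq -BN$ for identical classical particles in $\R^d$ with a bounded, radial pair potential of finite range. We prove that stability is algorithmically undecidable in every dimension $d\geq 1$, already within one fixed two-parameter family of potentials. The potentials may be taken to be step functions with rational data, or smooth. Convergence of the Mayer and virial series is undecidable as well. The construction also yields, in every dimension, a radial superstable potential that is not the sum of a non-negative function and a function of positive type. In the proofs, the particles are made to form rigid molecules whose bonds carry out a computation.
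\end{abstract}

\section{Introduction}

Two familiar facts about classical particle systems sit uneasily together. The first is that stability, the standing hypothesis of the theory~\cite{ruelle-book}, looks like a simple property. For a bounded pair potential it says that a translation-invariant quadratic form is non-negative on non-negative vectors; without the sign constraint, a Fourier transform would settle the matter. The second is that the search for stability criteria, which goes back to the 1960s, has to our knowledge never produced a checkable condition that is both necessary and sufficient. See Fisher and Ruelle~\cite{fr} and the survey~\cite{rt}. The same dichotomy governs the existence of minimizers for interaction energies~\cite{ccp}.

The classical candidate for such a condition is a decomposition of the potential into a non-negative function and a function of positive type. This is sufficient for stability, and Ruelle asked whether it is necessary~\cite[Sect.~3.2]{ruelle-book}. Lenard and Sherman~\cite{ls} showed that it is not. Baumgartner~\cite{baumgartner} gave continuous counterexamples on the line and sketched one in the plane. These examples leave room for a better criterion. Indeed, for a finite matrix the analogous property, copositivity, is decidable, although co-NP-complete~\cite{mk}. \\

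We show that no criterion exists. The mechanism is as follows. We choose a potential with a high plateau and many narrow wells. The deep wells organize the occupied positions into rigid \emph{molecules}, and the shallow wells create \emph{bonds} between molecules. There is no hard core, so a molecule $M$ can hold an arbitrary mass $\mu_M$ of particles. Up to a positive factor and a term linear in the particle number, the energy is then
\begin{equation}\label{eq:intro}
 \sum_{\text{bonds}} (\alpha\mu_M-\alpha'\mu_{M'})^2+\sum_{\text{free valences}}(\alpha\mu_M)^2-\theta\mu_{\mathrm{seed}}^2 ,
\end{equation}
where $\theta>0$ is a small reward for one special molecule. The bonds prescribe ratios of masses, and such ratios can store the counters of a machine. The masses grow exponentially along a chain of molecules. Because of this growth, a mistake anywhere in the chain costs more than the seed gains. The energy~\eqref{eq:intro} can therefore be negative only if the chain records a complete computation, and the system collapses if and only if the machine halts.

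Undecidable problems are known for lattice systems. Examples are the spectral gap of quantum spin systems~\cite{cpw,bclp} and problems about translation-invariant marginals in dimension at least two~\cite{gkls,wn}. There the local states can be designed at will, whereas our particles have no internal states and see only their distances. Several of our ingredients have precedents. The formation of molecules by a deep and a shallow well appears in~\cite{ckms,jansen}, and tiling rules were transferred to continuum models in~\cite{radin}. A sum of squares that enforces a computation is the idea behind Kitaev's Hamiltonian~\cite{ksv}, and growth rates of matrix products are a known source of undecidability~\cite{bt}. We also use the mass shifting argument of Motzkin and Straus~\cite{ms} and Lov\'asz's representation of the pentagon~\cite{lovasz}. \\

The results are collected in Sect.~\ref{sec:results} and proven in Sects.~\ref{sec:valence}--\ref{sec:pentagon}. Theorem~\ref{thm:main} encodes an arbitrary recursively enumerable set in the stability of a family of potentials. Corollaries~\ref{cor:criterion} and~\ref{cor:mayer} give the consequences for stability criteria and for low density expansions. Theorem~\ref{thm:ruelle} answers Ruelle's question for radial potentials in every dimension.

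Our potentials are built for the purpose and do not model any real substance. Moreover, the theorem is about the exact decision between stability and collapse. It does not prevent the numerical approximation of a stability threshold.

\section{Setting}

Fix $d\geq1$. A \emph{potential} is a bounded measurable function $v:[0,\infty)\to\R$ with compact support. It is \emph{stable} if for some $B\geq 0$, all $N$ and all $x_1,\ldots,x_N\in\R^d$,
\begin{equation*}
 U(x_1,\ldots,x_N):=\sum_{i<j}v(|x_i-x_j|)\geq -BN .
\end{equation*}
For a finite set $X\subset\R^d$ and masses $n:X\to[0,\infty)$, put
\begin{equation*}
 Q_v(n):=\sum_{x,y\in X}v(|x-y|)\,n_xn_y .
\end{equation*}
The following reformulation is classical~\cite[Sect.~3.2]{ruelle-book}.

\begin{lemma}[Stability as copositivity]\label{lem:copos}
The potential $v$ is stable if and only if $Q_v(n)\geq0$ for all $X$ and $n$. In this case one can take $B=v(0)/2$.
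\end{lemma}

\begin{proof}
If $n_x$ particles sit at $x$, then $2U=Q_v(n)-Nv(0)$. This proves sufficiency. If $Q_v(n)<0$ for some $n$, then the same holds for an integer-valued $n$, by continuity and homogeneity. Along its multiples, $U\leq -cN^2$ for large $N$, with $c>0$.
\end{proof}

To speak of algorithms, we need potentials with a finite description. A \emph{rational step potential} is a finite rational linear combination of indicator functions of bounded intervals with rational endpoints. A \emph{rational polygonal potential} is a continuous, piecewise affine potential whose graph has finitely many vertices, all rational.

\begin{quote}
\textbf{Question:} Is there a procedure that decides in finitely many steps whether such a potential is stable? If not, is there at least a list of checkable sufficient conditions that covers all stable potentials?
\end{quote}

At inverse temperature $\beta>0$, the Mayer coefficients are $b_1=1$ and
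\begin{equation*}
 b_k=\frac1{k!}\sum_{G}\int_{(\R^d)^{k-1}}\prod_{\{i,j\}\in G}\bigl(e^{-\beta v(|x_i-x_j|)}-1\bigr)\,\dd x_2\cdots\dd x_k ,
\end{equation*}
where $x_1=0$ and $G$ runs over the connected graphs on $\{1,\ldots,k\}$. They are finite whether or not $v$ is stable. The \emph{Mayer series} is $\sum_k b_kz^k$. The \emph{virial series} is the formal power series obtained by expressing it in terms of $\rho=\sum_k kb_kz^k$.

\section{Results and open questions}\label{sec:results}

Recall that $S\subset\N_0$ is recursively enumerable if it is the set of inputs on which some algorithm halts.

\begin{theorem}[Stability encodes halting]\label{thm:main}
Let $d\geq1$ and let $S\subset\N_0$ be recursively enumerable. There are rational step potentials $u_0,u_1,u_2$ such that for every $m\in\N_0$, the potential
\begin{equation*}
 v_m:=u_0+2^{-m}u_1+4^{-m}u_2
\end{equation*}
is stable in $\R^d$ if and only if $m\notin S$. The $u_i$ can also be chosen to be rational polygonal potentials, or to be $C^\infty$ and constant near $0$.
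\end{theorem}

For $m\in S$ the collapse is not caused by a null set of configurations. The proof exhibits a configuration with $Q_{v_m}<0$ such that $v_m$ is constant near each of its distances.

Taking for $S$ the halting set, we find that both questions have a negative answer.

\begin{corollary}[No stability criterion]\label{cor:criterion}
Let $d\geq 1$.
\begin{enumerate}
\item The set of stable rational step potentials is $\Pi^0_1$-complete. In particular, it is neither decidable nor recursively enumerable.
\item For unstable rational step potentials, the smallest $N$ with $\inf U(x_1,\ldots,x_N)<-Nv(0)/2$ has no computable upper bound.
\item There are $u_0,u_1,u_2$ for which the convex set of all $(t_1,t_2)\in\R^2$ such that $u_0+t_1u_1+t_2u_2$ is stable is not semialgebraic.
\item Copositivity of symmetric banded Toeplitz matrices with rational entries, indexed by $\Z$, is undecidable.
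\end{enumerate}
\end{corollary}

\begin{remark}[Sufficient conditions]
By statement 1, every effectively generated list of checkable sufficient conditions misses some stable potential. This applies in particular to the list of all proofs in a sound, recursively axiomatized theory.
\end{remark}

For continuous potentials, stability is not merely a convenient hypothesis for the basic convergence theorems. It is equivalent to their conclusions, see Appendix~\ref{app:mayer}. Hence these are undecidable too.

\begin{corollary}[Pressure, Mayer and virial series]\label{cor:mayer}
Fix $d\geq1$ and $\beta>0$. Each of the following properties of a rational polygonal potential is undecidable:
\begin{enumerate}
\item the grand-canonical partition function is finite for all bounded domains and all activities;
\item the Mayer series has a positive radius of convergence;
\item the virial series has a positive radius of convergence;
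\item there is a $B$ such that $-\sum_i\Delta_{x_i}+U\geq-BN$ on symmetric wave functions, for all $N$. If $d\geq3$, one may take antisymmetric wave functions instead.
\end{enumerate}
\end{corollary}

Our last result concerns Ruelle's question. We know of no earlier rotation-invariant example in dimension $d\geq3$.

\begin{theorem}[Radial potentials without Ruelle's decomposition]\label{thm:ruelle}
For every $d\geq1$ there is a superstable potential $v$ such that $x\mapsto v(|x|)$ is in $C_c^\infty(\R^d)$ and is not the sum of a non-negative function and a function of positive type on $\R^d$.
\end{theorem}

We leave two questions open. Is superstability undecidable? And does stability become decidable for potentials with a single attractive well? Our examples have a very large number of wells.

\section{Molecules and valences}\label{sec:valence}

In this section we give a precise meaning to Eq.~\eqref{eq:intro} and write down a potential that realizes it.

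A \emph{valence system} consists of a finite set $\cT$ of \emph{species}, two relations on $\cT$, and a list of valences. The relation $\sim$ is symmetric and irreflexive, and the relation $\to$ is irreflexive. We call $(\kappa,\tau)$ a \emph{neighbor type} of $\sigma\in\cT$ if
\begin{equation*}
 \kappa=0,\ \sigma\sim\tau,\qquad\text{or}\qquad \kappa=1,\ \sigma\to\tau,\qquad\text{or}\qquad\kappa=-1,\ \tau\to\sigma .
\end{equation*}
Each species has finitely many \emph{valences}. These are pairwise disjoint, possibly empty, sets of its neighbor types, subject to two conditions:
\begin{itemize}
\item[(V1)] Two distinct elements of one valence are of the form $(\kappa,\tau)$, $(\kappa,\tau')$ with $\tau\not\sim\tau'$.
\item[(V2)] If $(\kappa,\tau)$ lies in a valence $V$ of $\sigma$, then $(-\kappa,\sigma)$ lies in a valence $V'$ of $\tau$.
\end{itemize}
The \emph{parameters} are a coupling $\alpha_V\in[0,8]$ for every valence of every species, and a reward $\theta_\sigma\geq0$ for every species, such that
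\begin{equation*}
 \gamma_\sigma:=\sum_{V\text{ valence of }\sigma}\alpha_V^2-\theta_\sigma\geq0 .
\end{equation*}

An \emph{assembly} is a set $\cM\subset(\Z/\ell\Z)\times\cT$, $\ell\geq3$, with the following property: whenever $M=(k,\sigma)$ and $M'=(k+\kappa,\tau)$ are distinct elements of $\cM$ and $\kappa\in\{-1,0,1\}$, the pair $(\kappa,\tau)$ is a neighbor type of $\sigma$. If this pair lies in a valence $V$, then $M$ and $M'$ form a \emph{bond}, which uses $V$ and the valence $V'$ from (V2). By (V1), each valence of $M$ is used by at most one bond. An unused valence is \emph{free}. The elements with first coordinate $k$ form the $k$-th \emph{layer}. A \emph{chain} is an assembly with an empty layer; we regard it as a subset of $\Z\times\cT$.

For masses $\mu:\cM\to[0,\infty)$ and $\lambda\in[0,1]$, let
\begin{equation}\label{eq:F}
 F_\lambda(\cM,\mu):=\sum_{\text{bonds}}(\alpha_V\mu_M-\alpha_{V'}\mu_{M'})^2
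 +\lambda\sum_{(M,V)\text{ free}}\alpha_V^2\mu_M^2-\sum_M\theta_M\mu_M^2 .
\end{equation}
Here $\theta_M$, and $\gamma_M$ below, refer to the species of $M$. Expanding the squares gives
\begin{equation}\label{eq:F1}
 F_1(\cM,\mu)=\sum_M\gamma_M\mu_M^2-2\sum_{\text{bonds}}\alpha_V\alpha_{V'}\mu_M\mu_{M'} .
\end{equation}

\paragraph{Distances}
Let $K=K(d)\geq7$ be the integer from Lemma~\ref{lem:line} below. A \emph{label} is an element $a$ of $\cT\times\{1,\ldots,K\}$, and its species is its first coordinate. Choose numbers $s_a\in(0,1)$ that are algebraically independent over $\Q$. Let $a,b$ be labels of species $\sigma,\tau$. The triple $(a,\kappa,b)$ is called
\begin{itemize}
\item \emph{internal} if $\kappa=0$, $\sigma=\tau$ and $a\neq b$;
\item \emph{external} if $(\kappa,\tau)$ is a neighbor type of $\sigma$.
\end{itemize}
In both cases we call it \emph{allowed}; note that then $a\neq b$. Let $D$ be the set of the numbers
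\begin{equation}\label{eq:dist}
 |10\kappa+s_b-s_a|
\end{equation}
for allowed triples, so that $D\subset(0,1)\cup(9,11)$. The numbers $1$ and $s_a$ are linearly independent over $\Q$. Therefore an element of $D$ determines its triple, up to the reversal $(a,\kappa,b)\mapsto(b,-\kappa,a)$. For the same reason, if~\eqref{eq:dist} lies in $D$ for some labels $a,b$ and some $\kappa\in\Z$, then $(a,\kappa,b)$ is allowed.

\paragraph{The potential}
Let $\eps>0$ be as in Lemma~\ref{lem:round} below. Let $P$ be the maximal number of points with mutual distances at least $\eps$ in a ball of radius $18$, and let $\nu\geq 1$ bound the number of valences of a species. Set
\begin{equation*}
 \eta:=\min\Bigl(\frac1{128\nu},\frac1{1344P^2}\Bigr).
\end{equation*}
None of $K,s_a,D,\eps,\eta$ depends on the parameters. The \emph{depth} of $r\in D$, with triple $(a,\kappa,b)$ and species $\sigma,\tau$, is
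\begin{equation*}
 w(r):=\begin{cases}
 1-\frac{K}{K-1}\,\eta\gamma_\sigma,&\text{if the triple is internal},\\
 \eta\,\alpha_V\alpha_{V'},&\text{if $(\kappa,\tau)$ lies in a valence $V$ of $\sigma$},\\
 0,&\text{otherwise}.
 \end{cases}
\end{equation*}
By (V2) this is invariant under reversal. Internal depths lie in $[0,1]$ and external depths in $[0,64\eta]$.

Choose cutoff functions $\chi,\chi_r:[0,\infty)\to[0,1]$, $r\in D$, as follows. The function $\chi$ equals $1$ on $[0,18]$ and $0$ on $[19,\infty)$. The function $\chi_r$ equals $1$ near $r$ and $0$ outside $[r-\eps,r+\eps]$. They may be taken to be rational step functions, rational polygonal functions, or smooth. Define
\begin{equation}\label{eq:v}
 v:=(K-1)\chi-\sum_{r\in D}\bigl(K-1+w(r)\bigr)\chi_r .
\end{equation}
Thus $v=K-1$ near $0$, and $v=-w(r)$ near $r\in D$.

\begin{prop}[Realization by a pair potential]\label{prop:real}
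Let $v$ be given by Eq.~\eqref{eq:v}.
\begin{enumerate}
\item If $F_1(\cM,\mu)<0$ for some chain $\cM$ and some $\mu$, then $v$ is unstable.
\item If $F_{19/20}(\cM,\mu)\geq0$ for all assemblies $\cM$ and all $\mu$, then $v$ is stable.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of statement 1]
Fix a unit vector $\ee\in\R^d$. For every $M=(k,\sigma)\in\cM$ and every label $a$ of species $\sigma$, place the mass $\mu_M/K$ at $(10k+s_a)\ee$. Let $w$ be the internal depth of $\sigma$. The pairs within $M$, including the diagonal, contribute
\begin{equation}\label{eq:self}
 \frac{K(K-1)(1-w)}{K^2}\,\mu_M^2=\eta\gamma_\sigma\mu_M^2
\end{equation}
to $Q_v$. A bond contributes $-2\eta\alpha_V\alpha_{V'}\mu_M\mu_{M'}$. Every other distance is larger than $19$ or has depth $0$. By Eq.~\eqref{eq:F1}, $Q_v=\eta F_1<0$, and Lemma~\ref{lem:copos} applies.
\end{proof}

\section{Geometry and energy of arbitrary configurations}\label{sec:geometry}

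This section is devoted to statement 2 of Prop.~\ref{prop:real}. We have to show that the particles gain nothing by leaving the line or by forming incomplete molecules. We begin with exact distances.

\begin{lemma}[Generic distances force collinearity]\label{lem:line}
There is an integer $K\geq7$, depending only on $d$, such that the following holds for every finite family of algebraically independent numbers $s_a\in(0,1)$.
\begin{enumerate}
\item Suppose that the distances from $y\in\R^d$ to seven of the points $s_a\ee$ are all of the form $|10\kappa+s_b-s_c|$ with $\kappa\in\Z$, $b\neq c$. Then $y=(10\kappa+s_b)\ee$ for some $\kappa\in\Z$ and some $b$.
\item Suppose that $X\subset\R^d$ has $K$ points and that all its distances are of the form $|s_b-s_c|$. Then $X$ is congruent to a set of points $s_a\ee$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Write $y=u\ee+y^\perp$ with $y^\perp\perp\ee$. We have $|y-s_a\ee|^2=|y|^2-2us_a+s_a^2$. Using this for two of the seven points, we see that $u$ and $|y^\perp|^2$ belong to a field generated over $\Q$ by at most six of the variables. One of the seven points has an index $a$ different from these six. For this point,
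\begin{equation*}
 (10\kappa+s_b-s_c)^2=(u-s_a)^2+|y^\perp|^2 .
\end{equation*}
This is an identity of polynomials in $s_a$ over the field generated by the other variables. The right-hand side has degree two, so $a\in\{b,c\}$. After reversing the signs on the left if necessary, $c=a$. Comparing coefficients gives $u=10\kappa+s_b$ and $y^\perp=0$.

2. Choose an affine basis $Z\subset X$ of the affine hull of $X$, so $|Z|\leq d+1$. For $y\in X\setminus Z$, let $I(y)$ be the set of indices that occur in the distances within $Z\cup\{y\}$. It has at most $q:=(d+1)(d+2)$ elements. A point of $X$ is determined by its distances to $Z$. Hence a given set equals $I(y)$ for at most $q^{2(d+1)}$ points $y$.

By the sunflower lemma~\cite{er}, every sufficiently large family of distinct sets of size at most $q$ contains eight sets whose pairwise intersections all equal one set $I_0$. At most one of the eight equals $I_0$. Thus, if $K$ is large in terms of $d$, there are $y_1,\ldots,y_7\in X\setminus Z$ such that $I_0\subset I(y_j)$ and the sets $J_j:=I(y_j)\setminus I_0$ are non-empty and pairwise disjoint. The set $I_0$ contains all indices of distances within $Z$.

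Let $\mathbb F$ be the field of real numbers that are algebraic over $\Q(s_a:a\in I_0)$. By Gram--Schmidt, the affine hull has orthonormal coordinates in which $0\in Z$ and the points of $Z$ have entries in $\mathbb F$. The linear equations
\begin{equation*}
 2y_j\cdot z=|y_j|^2+|z|^2-|y_j-z|^2,\qquad z\in Z,
\end{equation*}
express $y_j$ as a polynomial map $Y_j$ of the variables $s_a$, $a\in J_j$, with coefficients in $\mathbb F$. By hypothesis, for $z\in Z$ and $j\neq k$ there are indices with
\begin{equation*}
 |Y_j-z|^2=(s_b-s_c)^2,\qquad |Y_j-Y_k|^2=(s_{b'}-s_{c'})^2 .
\end{equation*}
The variables $s_a$, $a\notin I_0$, are algebraically independent over $\mathbb F$. These equations therefore remain true for all real values of those variables.

Let $a\in J_j$ and send $s_a\to\infty$, keeping the other variables fixed. Since $a$ occurs in a distance from $y_j$ to $Z$, we have $|Y_j|\to\infty$, while $Y_k$ does not move. Hence $a\in\{b',c'\}$. The same holds for the elements of $J_k$. Consequently each $J_j$ is a singleton $\{a_j\}$, and $|y_j-y_k|=|s_{a_j}-s_{a_k}|$. After an isometry of $\R^d$ we have $y_j=s_{a_j}\ee$. By statement 1, every other point of $X$ is of the form $(10\kappa+s_b)\ee$, and $\kappa=0$ because $X$ has diameter less than $1$.
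\end{proof}

Next we allow for the width of the wells. Let $\eps<1/10$ be smaller than one third of the smallest gap in $D\cup\{0\}$. Two distinct points are \emph{near} if their distance is less than $18$. A finite set is \emph{admissible} if the distance of each near pair $x,y$ is within $\eps$ of an element of $D$. We denote this element by $[x,y]$.

\begin{lemma}[Rounding]\label{lem:round}
If $\eps$ is small enough, then every admissible set with at most $K+2$ points has a map $x\mapsto\hat x$ into $\R^d$ such that $|\hat x-\hat y|=[x,y]$ for near pairs and $|\hat x-\hat y|\geq18$ for all other pairs.
\end{lemma}

\begin{proof}
Number the points. The \emph{pattern} of the set records which pairs are near, together with the values $[x,y]$. There are finitely many patterns. Suppose that a pattern occurs along a sequence $\eps\to0$. Each connected component of the graph of near pairs has bounded diameter, so after translation it converges along a subsequence. Placing the limits far apart, we obtain points with the required distances. Thus a pattern for which such points do not exist ceases to occur when $\eps$ is small.
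\end{proof}

Now let $X$ be an admissible set of any size. A \emph{molecule} of species $\sigma$ is a subset $M=\{x_a\}\subset X$, indexed by the $K$ labels of species $\sigma$, such that $[x_a,x_b]=|s_a-s_b|$ for $a\neq b$. The labeling is unique, since $a$ is the only label common to all the numbers $[x_a,x_b]$. Points that belong to no molecule are \emph{stray}. Two near points are \emph{internal neighbors} if $[x,y]$ comes from an internal triple.

\begin{lemma}[Structure of admissible sets]\label{lem:structure}
Let $X$ be admissible.
\begin{enumerate}
\item If $y\in X\setminus M$ is near some point of a molecule $M$ of species $\sigma$, then it is near all of them. There is a unique \emph{address} $(\kappa,b)$ with $[x_a,y]=|10\kappa+s_b-s_a|$ for all $x_a\in M$. If $\tau$ is the species of $b$, then $(\kappa,\tau)$ is a neighbor type of $\sigma$.
\item Let $y\neq y'$ have addresses $(\kappa,b)$, $(\kappa',b')$ with respect to $M$. They are near if and only if $|\kappa-\kappa'|\leq1$. In that case $(b,\kappa'-\kappa,b')$ is an allowed triple with distance $[y,y']$.
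\item Distinct molecules are disjoint. A stray point has at most $K-2$ internal neighbors, all of them stray.
\item The set of molecules splits into assemblies. Two distinct molecules contain a near pair if and only if they lie in layers $k$ and $k+\kappa$ of one assembly with $|\kappa|\leq1$. Their points then satisfy $[x_a,x'_b]=|10\kappa+s_b-s_a|$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Near points have distance at most $11+\eps$, and $M$ has diameter at most $1+\eps$. So $y$ is near all of $M$. Apply Lemma~\ref{lem:round} to $M\cup\{y\}$. After an isometry $\hat x_a=s_a\ee$, and Lemma~\ref{lem:line} gives $\hat y=(10\kappa+s_b)\ee$. All the triples $(a,\kappa,b)$ are therefore allowed. In particular $b$ is not a label of species $\sigma$, so they are external. The address is unique because $a$ and $[x_a,y]$ determine the triple.

2. Apply the same argument to $M\cup\{y,y'\}$. The distance $|\hat y-\hat y'|=|10(\kappa'-\kappa)+s_{b'}-s_b|$ is less than $11$ if $|\kappa-\kappa'|\leq1$, and larger than $19$ otherwise.

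3. By statement 1, no point of a molecule has an internal neighbor outside it. So molecules are connected components of the graph of internal neighbors, and hence disjoint. Now take a point $x$ together with $K-1$ internal neighbors. Their distances are at most $2+2\eps$, so their rounded distances are of the form $|s_b-s_c|$. By Lemmas~\ref{lem:round} and~\ref{lem:line}, the $K$ points can be given distinct labels with $[x_a,x_b]=|s_a-s_b|$. The distances from $x$ are internal, so all labels have the same species. Thus $x$ belongs to a molecule.

4. Suppose that a point of a molecule $M'\neq M$ is near $M$. Then all points of $M'$ are. By statement 2, their addresses have a common first entry, which we call $\kappa(M,M')$. By uniqueness of the labeling, the second entries are their own labels. This gives the formula for $[x_a,x_b']$, and $\kappa(M',M)=-\kappa(M,M')$. Put $\kappa(M,M):=0$. Statement 2 also shows that
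\begin{equation}\label{eq:cocycle}
 \kappa(M',M'')=\kappa(M,M'')-\kappa(M,M')
\end{equation}
whenever the right-hand side is defined and has modulus at most $1$.

It follows from Eq.~\eqref{eq:cocycle} that $\kappa=0$ is an equivalence relation. Call its classes layers. It also follows that the relation $\kappa(M,M')=1$ depends only on the layers of $M$ and $M'$, and that each layer has at most one successor and at most one predecessor. The layers therefore form disjoint directed paths and cycles. By antisymmetry, cycles have length at least three. Molecules in one layer have distinct species, because $\sim$ is irreflexive. By statement 1, each cycle is an assembly, and so is each path once we add two empty layers.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:real}, statement 2]
Let $\tilde v$ be given by Eq.~\eqref{eq:v} with $\chi$ and $\chi_r$ replaced by the indicator functions of $[0,18)$ and $[r-\eps,r+\eps]$. Then $v\geq\tilde v$, so it suffices to show $Q_{\tilde v}\geq0$.

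Fix a finite set and minimize $Q_{\tilde v}$ over masses of total $1$ on it. Among the minimizers choose $n$ with smallest support $X$. We claim, following~\cite{ms}, that $X$ is admissible. Otherwise it contains $x\neq y$ with $\tilde v(|x-y|)=K-1=\tilde v(0)$. Then $Q_{\tilde v}$ is affine under the transfer of mass between $x$ and $y$. Transferring all the mass in the better direction yields a minimizer with smaller support, a contradiction.

We split $Q_{\tilde v}(n)$ into three parts. Write $\mu_M:=\sum_{x\in M}n_x$, let $\Sigma$ be the sum of $n_y^2$ over the stray points, and let $F_\lambda$ be the sum of~\eqref{eq:F} over the assemblies of Lemma~\ref{lem:structure}.

\emph{Both points in molecules.} By Cauchy--Schwarz, a molecule with internal depth $w$ contributes
\begin{equation*}
 (K-1+w)\sum_{x\in M}n_x^2-w\mu_M^2\geq\frac{(K-1)(1-w)}K\,\mu_M^2=\eta\gamma_M\mu_M^2 .
\end{equation*}
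Two molecules contribute $-2\eta\alpha_V\alpha_{V'}\mu_M\mu_{M'}$ if they form a bond, and zero otherwise. By Eq.~\eqref{eq:F1}, this part is at least $\eta F_1$.

\emph{Both points stray.} A stray point has at most $K-2$ internal neighbors, and at most $P$ points are near it. Using $2n_xn_y\leq n_x^2+n_y^2$, we bound this part from below by
\begin{equation*}
 \bigl(K-1-(K-2)-64\eta P\bigr)\Sigma=(1-64\eta P)\Sigma .
\end{equation*}

\emph{One point of each kind.} Let $y$ be stray, with address $(\kappa,b)$ with respect to $M$, and let $\tau$ be the species of $b$. The point $y$ interacts with $M$ only if $(\kappa,\tau)$ lies in a valence $V$ of $M$. We claim that $V$ is then free. Suppose that it is used by a bond with a molecule of species $\tau'$. By (V1), the points of that molecule have the addresses $(\kappa,b')$, where $b'$ runs over all labels of species $\tau'$. By Lemma~\ref{lem:structure}, every triple $(b,0,b')$ is allowed. If $\tau'=\tau$, this fails for $b'=b$. If $\tau'\neq\tau$, it gives $\tau\sim\tau'$, contradicting (V1). This proves the claim.

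The contribution of the pair $(M,y)$ is
\begin{equation*}
 -2\eta\alpha_V\alpha_{V'}\mu_Mn_y\geq-\frac{\eta}{20P}\,\alpha_V^2\mu_M^2-1280\,\eta P\,n_y^2 .
\end{equation*}
Each molecule and each stray point occurs in at most $P$ such pairs. Adding the three parts, we obtain
\begin{equation*}
 Q_{\tilde v}(n)\geq\eta F_{19/20}+\bigl(1-64\eta P-1280\eta P^2\bigr)\Sigma\geq0 . \qedhere
\end{equation*}
\end{proof}

\section{Computations and collapsing chains}\label{sec:machine}

We turn to Theorem~\ref{thm:main} and its corollaries.

A \emph{program} with $p$ integer counters is a finite set $\mathcal E$ of instructions with an irreflexive successor relation $\to$. It has an initial instruction $\ein$ without predecessor and a final instruction $\efin\neq\ein$ without successor. Each instruction $e$ has a set of tested counters $Z_e\subset\{1,\ldots,p\}$ and an increment $\delta_e\in\{-1,0,1\}^p$. Given an input $m\in\N_0$ and a path $\ein=e_0\to\cdots\to e_T$, define the counter values by
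\begin{equation*}
 c^0:=(m,0,\ldots,0),\qquad c^{k+1}:=c^k+\delta_{e_k}.
\end{equation*}
The path is \emph{accepting} if $e_T=\efin$ and $c^k_i=0$ for all $1\leq k\leq T$ and $i\in Z_{e_k}$. The set $Z_{\ein}$ plays no role in this definition, and we put $Z_{\ein}:=\{1,\ldots,p\}$. We fix a program that has an accepting path if and only if $m\in S$; see Appendix~\ref{app:program}.

We associate a valence system with the program. The species are the pairs $(e,i)\in\mathcal E\times\{0,\ldots,p\}$, and we call $i$ the \emph{rail}. We put $(e,i)\sim(e,j)$ for $i\neq j$, and $(e,i)\to(e',j)$ for all $i,j$ whenever $e\to e'$. Let $t:=2^{-m}$ and $\delta_{e,0}:=0$. The valences and couplings are as follows.
\begin{itemize}
\item For $e\neq\efin$, the species $(e,i)$ has the \emph{forward} valence $\{(1,(e',i)):e\to e'\}$, with coupling $2^{2-\delta_{e,i}}\in\{2,4,8\}$.
\item For $e\neq\ein$, it has the \emph{backward} valence $\{(-1,(e',i)):e'\to e\}$, with coupling $1$.
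\item For each $i\in Z_e$, the species $(e,0)$ has the valence $\{(0,(e,i))\}$ and the species $(e,i)$ has the valence $\{(0,(e,0))\}$. These have coupling $1$, with one exception: the valence $\{(0,(\ein,1))\}$ of $(\ein,0)$ has coupling $t$.
\end{itemize}
Conditions (V1) and (V2) hold. The \emph{seed} $(\ein,0)$ has reward $t^2/64$, and all other rewards vanish. The input enters only through the parameters.

For a path starting at $\ein$, set $c_0^k:=0$ and $h_{k,i}:=4^k2^{-c^k_i}$. Then $h_{0,1}=t$, $h_{0,i}=1$ for $i\neq1$, and
\begin{equation}\label{eq:h}
 h_{k+1,i}=2^{2-\delta_{e_k,i}}\,h_{k,i},\qquad h_{k,i}\geq2^kt .
\end{equation}

\begin{lemma}[Accepted inputs]\label{lem:yes}
If $m\in S$, there is a chain with $F_1(\cM,\mu)<0$.
\end{lemma}

\begin{proof}
Take an accepting path. For $0\leq k\leq T$ and $0\leq i\leq p$, put $(e_k,i)$ in layer $k$, with mass $h_{k,i}$. No valence is free. The bond terms along the rails vanish by Eq.~\eqref{eq:h}. Those within layer $0$ vanish by the choice of couplings, and those within the other layers vanish because all tests are passed. Hence $F_1=-t^2/64$.
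\end{proof}

\begin{lemma}[Other inputs]\label{lem:no}
If $m\notin S$, then $F_{19/20}(\cM,\mu)\geq0$ for all assemblies and all masses.
\end{lemma}

\begin{proof}
Only seeds give negative terms. The layer before a seed is empty, since $\ein$ has no predecessor. So each seed starts a maximal stretch of non-empty layers. This stretch contains no other seed, and no bond leaves it. It is enough to treat one stretch. Number its layers $0,\ldots,T$. All elements of layer $k$ have the same instruction $e_k$, and $e_0\to\cdots\to e_T$ is a path starting at $\ein$.

Write $\mu_{k,i}$ for the mass of $(e_k,i)$ in layer $k$, if present, and $\mu_*:=\mu_{0,0}$. Let $\omega$ be the largest of the numbers $|\alpha_V\mu_M-\alpha_{V'}\mu_{M'}|$ for bonds and $\alpha_V\mu_M$ for free valences in the stretch. We shall prove
\begin{equation}\label{eq:hardy}
 t\mu_*\leq7\omega .
\end{equation}
This suffices, because the stretch then contributes at least $(\frac{19}{20}-\frac{49}{64})\omega^2\geq0$.

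If some rail is absent from layer $0$, the seed has a free valence with coupling at least $t$, and $t\mu_*\leq\omega$. Assume from now on that all rails are present in layer $0$. Then $|\mu_{0,i}-h_{0,i}\mu_*|\leq\omega$. If rail $i$ is present in the layers $0,\ldots,k$, the bonds along it and Eq.~\eqref{eq:h} give
\begin{equation}\label{eq:rail}
 \Bigl|\frac{\mu_{k,i}}{h_{k,i}}-\mu_*\Bigr|\leq\sum_{j=0}^k\frac{\omega}{h_{j,i}}\leq\frac{2\omega}t .
\end{equation}
Follow each rail from layer $0$. If one of them ends in a free forward valence in layer $k$, then $\mu_{k,i}\leq\omega$, and Eq.~\eqref{eq:rail} yields $t\mu_*\leq3\omega$.

Otherwise all rails reach layer $T$, and $e_T=\efin$. The path is not accepting, so there are $k\geq1$ and $i\in Z_{e_k}$ with $c_i^k\neq0$. Then one of the numbers $h:=h_{k,0}$ and $h':=h_{k,i}$ is at least twice the other. Hence $|h-h'|\geq t$ and $h+h'\leq3|h-h'|$. The bond between rails $0$ and $i$ gives $|\mu_{k,0}-\mu_{k,i}|\leq\omega$. Together with Eq.~\eqref{eq:rail},
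\begin{equation*}
 |h-h'|\,\mu_*\leq\omega+\frac{2\omega}t(h+h')\leq\frac{7\omega}t\,|h-h'| ,
\end{equation*}
which is Eq.~\eqref{eq:hardy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v_m$ be the potential~\eqref{eq:v} for the above parameters, with cutoff functions of the desired class that do not depend on $m$. By Lemmas~\ref{lem:yes} and~\ref{lem:no} and Prop.~\ref{prop:real}, it is stable if and only if $m\notin S$. Each depth is a polynomial in $t$ of degree at most two with rational coefficients. Collecting powers of $t$ gives $v_m=u_0+tu_1+t^2u_2$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:criterion} and~\ref{cor:mayer}]
Let $S$ be the halting set. Since $u_0,u_1,u_2$ are fixed, the map $m\mapsto v_m$ is computable.

For a rational step potential and a given $N$, the existence of a configuration with $U<-Nv(0)/2$ is a first-order statement about real numbers, and hence decidable~\cite{tarski}. By Lemma~\ref{lem:copos} and its proof, the unstable potentials form a recursively enumerable set. By Theorem~\ref{thm:main} this set is complete, which proves statement 1. A computable bound on $N$ would make it decidable, which proves statement 2.

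The set $S$ is neither finite nor cofinite. So the set in statement 3 meets the parabola $t_2=t_1^2$ in infinitely many connected components, and it is not semialgebraic.

For statement 4, choose $q\in\N$ and $s_a'\in(0,1)\cap q^{-1}\Z$ so close to $s_a$ that replacing $s$ by $s'$ moves each $r\in D$ only within $\{\chi_r=1\}$. This replacement puts the configuration from the proof of Prop.~\ref{prop:real}, statement 1, on a lattice and does not change $Q_{v_m}$. Hence the matrix $\bigl(v_m(|k-l|/q)\bigr)_{k,l\in\Z}$ is copositive if and only if $m\notin S$.

Corollary~\ref{cor:mayer} follows from the polygonal version of Theorem~\ref{thm:main} and Prop.~\ref{prop:equiv}.
\end{proof}

\section{A molecule with five valences}\label{sec:pentagon}

The last proof uses Prop.~\ref{prop:real} for a much smaller valence system.

\begin{proof}[Proof of Theorem~\ref{thm:ruelle}]
Take a central species $\ast$ and five species $j\in\Z/5\Z$. Put $\ast\sim j$ and $j\sim j\pm2$, and let $\to$ be empty. The center has the five valences $\{(0,j)\}$, and each $j$ has the valence $\{(0,\ast)\}$. All couplings equal $1$. The only reward is $\theta_\ast=14/5$, so $\gamma_\ast=11/5$ and $\gamma_j=1$.

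A layer contains at most two of the species $j$. Thus every center has at least three free valences. Since $3\cdot\frac{19}{20}>\frac{14}5$, we have $F_{19/20}\geq0$. The potential $v$ of Eq.~\eqref{eq:v}, with smooth cutoffs, is therefore stable.

As in~\cite{lovasz}, consider the unit vectors in $\R\times\mathbb C=\R^3$ given by
\begin{equation*}
 \xi_\ast:=(1,0),\qquad\zeta_j:=\Bigl(5^{-1/4},\ \sqrt{1-5^{-1/2}}\;e^{4\pi\mathrm{i}j/5}\Bigr),
\end{equation*}
and put $\xi_j:=5^{-1/4}\zeta_j$. Then
\begin{equation*}
 |\xi_j|^2=\xi_\ast\cdot\xi_j=5^{-1/2},\qquad\xi_j\cdot\xi_{j\pm1}=0,\qquad\xi_j\cdot\xi_{j\pm2}>0 .
\end{equation*}
For labels $a,b$ of species $\sigma,\tau$, let $G_{ab}:=K^{-2}\xi_\sigma\cdot\xi_\tau$. For a function $\varphi$ on $\R^d$, let
\begin{equation*}
 \mathcal L(\varphi):=\sum_{a,b}G_{ab}\,\varphi\bigl((s_a-s_b)\ee\bigr).
\end{equation*}
The matrix $G$ is positive semidefinite and has non-negative entries. Hence $\mathcal L(\varphi)\geq0$ if $\varphi$ is non-negative, of positive type, or a sum of two such functions.

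We evaluate $\mathcal L$ on $v(|\cdot|)$. Pairs of species $j,j\pm1$ contribute nothing because $G_{ab}=0$. Pairs $j,j\pm2$ contribute nothing because their depth is $0$. As in Eq.~\eqref{eq:self}, the remaining pairs give
\begin{equation*}
 \mathcal L\bigl(v(|\cdot|)\bigr)=\eta\Bigl(\frac{11}5+\sum_j|\xi_j|^2-2\sum_j\xi_\ast\cdot\xi_j\Bigr)=\eta\Bigl(\frac{11}5-\sqrt5\Bigr)<0 .
\end{equation*}
The strict inequality persists for $v+\delta\chi$ with small $\delta>0$. This potential is superstable, being the sum of a stable potential and a non-negative continuous one that is positive at the origin~\cite{ruelle-ss}.
\end{proof}

\appendix

\section{Stability and the Mayer and virial series}\label{app:mayer}

\begin{prop}\label{prop:equiv}
Let $v$ be a continuous potential and $\beta>0$. Each of the properties listed in Corollary~\ref{cor:mayer} is equivalent to stability.
\end{prop}

For properties 1 and 4 this is classical~\cite{fr,ruelle-book}. We include the short argument because it is the first step for the other two.

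\begin{proof}
Stability obviously implies properties 1 and 4. It implies properties 2 and 3 by the theorems of Penrose, Ruelle and Lebowitz--Penrose, which apply to every stable potential with $\int|e^{-\beta v(|x|)}-1|\,\dd x<\infty$; see~\cite[Chapter~4]{ruelle-book} and~\cite{lp}.

Let $v$ be unstable, and choose an integer-valued $n$ on a finite set $X$ with $Q_v(n)<0$. By continuity there are $c>0$ and disjoint balls $B_x$, $x\in X$, of a common volume $c'$, with the following property. If $k$ is large and $kn_x$ particles lie in each $B_x$, then $U\leq-cN^2$, where $N=k\sum_xn_x$. In any domain containing the balls, the canonical partition function satisfies
\begin{equation}\label{eq:blow}
 Z_N\geq\frac{(c')^N}{N!}\,e^{\beta cN^2}
\end{equation}
for these $N$. So property 1 fails. There are wave functions supported on such configurations with kinetic energy $O(N)$ in the symmetric case and $O(N^{1+2/d})$ in the antisymmetric case. So property 4 fails.

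Suppose that the Mayer series has a positive radius of convergence. Let $v$ vanish on $[R,\infty)$, and put $N$ particles on the torus of side $L=4NR$. A connected configuration of $k\leq N$ particles cannot wrap around the torus, so the $k$-th cluster integral on the torus equals $L^db_k$. By Mayer's identity of formal power series, $Z_N$ is the coefficient of $z^N$ in $\exp(L^d\sum_kb_kz^k)$. With $z=L^{-d}$ and $N$ large, we get
\begin{equation*}
 Z_N\leq z^{-N}\exp\Bigl(L^d\sum_k|b_k|z^k\Bigr)\leq e^2(4NR)^{dN}.
\end{equation*}
This contradicts Eq.~\eqref{eq:blow}, so property 2 fails.

Finally, let $\Pi(\rho)$ be the virial series. The formal identity $\rho=z\,\dd\Pi/\dd z$ gives
\begin{equation*}
 z=\rho\exp\Bigl(\int_0^\rho\frac{\Pi'(r)-1}r\,\dd r\Bigr).
\end{equation*}
If $\Pi$ converged near $0$, then so would $z(\rho)$ and its inverse $\sum_kkb_kz^k$. So property 3 fails as well.
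\end{proof}

\section{Programs with integer counters}\label{app:program}

Our programs can require a counter to be zero, but they cannot directly require it to be positive. We recall why this is no restriction.

Every recursively enumerable set $S$ is the halting set of a register machine~\cite{minsky}. Such a machine has registers $c_1,\ldots,c_{p-1}\in\N_0$, initially equal to $(m,0,\ldots,0)$. Its commands are ``halt'', ``increase $c_i$ by one and go to A'', and ``if $c_i=0$ go to A, otherwise decrease $c_i$ by one and go to B''.

The first two commands translate directly. For the third, we add a counter $c_p$, initially $0$, and offer two branches. The first branch tests $c_i=0$ and goes to A. The second branch does the following and then goes to B:
\begin{enumerate}
\item decrease $c_i$ by one;
\item any number of times, decrease $c_i$ and increase $c_p$ by one; then test $c_i=0$;
\item any number of times, increase $c_i$ and decrease $c_p$ by one; then test $c_p=0$.
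\end{enumerate}
If $c_p=0$ at the start, this branch can be completed if and only if $c_i\geq1$, and its net effect is to decrease $c_i$ by one. We insert idle instructions so that no instruction succeeds itself and so that $\ein$ and $\efin$ have the required properties. The resulting program has an accepting path if and only if the machine halts on $m$.

\end{document}
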